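\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\kk{\mathbf{k}}
\def\nil{\mathfrak{N}}
\def\sym{\mathfrak{S}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\del{\partial}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title{Cornered Floer algebra for non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Manolescu showed that the bordered Floer algebra of an oriented surface, cut along a separating circle, is a tensor product over the nilCoxeter sequential 2-algebra. We remove the orientability hypothesis. To any surface we attach a differential module over the algebra of its orientation double cover; for an oriented surface this is the bordered algebra, viewed as a bimodule over itself. We prove the gluing formula for this module, for arbitrary handle decompositions, and show that no natural extension takes values in algebras. The proof uses the fact that double crossings need not be set to zero. We prove the same fact for grid diagrams, where it says that double-point enhanced grid homology is determined by ordinary grid homology.
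\end{abstract}

\maketitle

\section{Introduction}

In an extended topological field theory, the manifolds along which one cuts can themselves be cut. For hat Heegaard Floer homology, the first cut is described by the bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOT,LOTbi}, which assigns a differential algebra $\A(F)$, the \emph{matching algebra}, to an oriented surface $F$ with a handle decomposition. Douglas and Manolescu \cite{DM} described the second cut. They assigned the nilCoxeter sequential 2-algebra $\nil$ to the circle, and algebra-modules $\T$ and $\B$ to oriented surfaces bounding it, and they proved that
\begin{equation}\label{eq:DM}
\A(F_1\cup_{S^1}F_2)\cong \T(F_1)\odot_{\nil}\B(F_2).
\end{equation}

This formula has since been extended in several ways. Douglas, Lipshitz and Manolescu \cite{DLM} incorporated 3-manifolds with corners. Manion and Rouquier \cite{MR} treated sutured surfaces and self-gluings, in terms of a tensor product of 2-representations. Shende and Zhou \cite{SZ} proved a coherent gluing theorem for Fukaya categories of symmetric products, with no handle decompositions. In all of this work the surfaces are oriented. Indeed, the orientation is built into the multiplication, since $\A(-F)=\A(F)^{\mathrm{op}}$.

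Our goal is to remove this hypothesis. When the orientation of $F$ is forgotten, $\A(F)$ is still a module over $\A(F)\otimes\A(F)^{\mathrm{op}}$, which is the algebra of the orientation double cover of $F$. It is this structure that extends. To any closed connected surface $N$ with a handle decomposition we associate a differential module $\M(N)$, the \emph{matching module}, over the algebra $\A(\wt N)$ of its orientation double cover, taken with two basepoints. To a surface with circle boundary we associate $\nil$-modules $\T$ and $\B$, on which algebra-modules $\wt\T$ and $\wt\B$ of the double cover act.

\begin{theorem}\label{thm:main}
Let $N_1$ and $N_2$ be compact connected surfaces with boundary a circle, orientable or not, and let $N=N_1\cup_{S^1}N_2$.
\begin{enumerate}
\item[(a)] If the handle decomposition of $N$ is the union of those of $N_1$ and $N_2$, there are compatible isomorphisms of differential algebras and of differential modules
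\[
\A(\wt N)\cong\wt\T(N_1)\odot_{\nil\otimes\nil}\wt\B(N_2),\qquad \M(N)\cong\T(N_1)\odot_{\nil}\B(N_2).
\]
\item[(b)] If the three handle decompositions are arbitrary, there is an equivalence between the derived categories of these two algebras which carries $\M(N)$ to $\T(N_1)\odot_{\nil}\B(N_2)$.
\end{enumerate}
If $N$ is orientable, then $\M(N)=\A(N)$, and the second isomorphism in \emph{(a)} is \eqref{eq:DM}.
\end{theorem}

The first isomorphism in (a) is an oriented gluing of the kind studied in \cite{MR}; the new statements are those about $\M(N)$. Once the definitions are in place, part (a) follows the argument of \cite{DM}. The main work is in (b), which says that $\M(N)$ is an invariant of the surface. For example, gluing a M\"obius band to a torus or to a Klein bottle gives the same answer. One would prefer $\M(N)$ to be an algebra, but Proposition~\ref{prop:nogo} shows that no extension with values in algebras can be natural under homeomorphisms.

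The module $\M(N)$ is spanned by the strand diagrams that are symmetric under the covering involution. This idea comes from real Heegaard Floer theory \cite{GM}: Lipshitz and Ozsv\'ath \cite{LO} construct modules from diagrams that are symmetric under a reflection of a pointed matched circle. Our arguments are combinatorial, and we do not prove a holomorphic interpretation of $\M(N)$. The equivalence in (b) is built from a sequence of arcslides, and we do not prove that it is independent of the sequence.

To prove (b) we replace the nilCoxeter relation $\sigma_i^2=0$ by $\sigma_i^2=1$, keeping $\del\sigma_i=1$. This does not change the quasi-isomorphism types, and it reduces the problem to computations with one and two strands. The second half of \cite{DM} concerns grid diagrams, and there the same replacement amounts to counting rectangles that are not empty. Giving weight $v$ to each interior point produces Lipshitz's double-point enhanced complex \cite{Lip}, \cite[Section 5.5]{OSS}. Whether this contains more information than the usual complex was left open in \cite{OSS}; see also \cite{RWW,Th}. We show that it does not.

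\begin{theorem}\label{thm:grid}
For every toroidal grid diagram, the double-point enhanced complex over a field of characteristic two is isomorphic to $GC^-[v]$. For every planar grid diagram it is isomorphic to $CP^-[v]$, and is therefore computed by the four-quadrant tensor product of \cite[Theorem 1.2]{DM}.
\end{theorem}

\medskip\noindent\textbf{Outline of the paper.} Section~\ref{sec:module} defines the matching module, and Section~\ref{sec:slice} proves Theorem~\ref{thm:main}(a). In Section~\ref{sec:double} we show that double crossings may be kept. Section~\ref{sec:slides} proves Theorem~\ref{thm:main}(b) and gives the obstruction to an algebra structure. Section~\ref{sec:grid} proves Theorem~\ref{thm:grid}.

\section{The matching module}\label{sec:module}

We work over a field $\kk$ of characteristic two. Differential objects are ungraded unless we say otherwise, modules are right modules, and maps are composed from left to right.

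\subsection{The strands algebra}
A \emph{strand diagram} on $\{1,\dots,n\}$ is a bijection $\phi\colon S\to T$ between subsets, with $\phi(i)\geq i$. The strand at $i$ is \emph{horizontal} if $\phi(i)=i$, and \emph{moving} otherwise. A \emph{crossing} is a pair $i<j$ with $\phi(i)>\phi(j)$, and \emph{smoothing} it exchanges the two values.

Strand diagrams form a basis of the strands algebra $\A(n)$. The product of two diagrams is their composite, if this is defined and no two strands cross twice, and is zero otherwise. The differential is the sum of the smoothings of those crossings $i<j$ for which
\begin{equation}\label{eq:cover}
\text{there is no $l\in S$ with $i<l<j$ and $\phi(j)<\phi(l)<\phi(i)$.}
\end{equation}
The same rules, applied to all permutations of $m$ letters, define the nilCoxeter algebra $\nil_m$.

Let $\T(n)_m$ be the span of the diagrams in which $m$ \emph{free} strands leave through the top edge, and $\B(n)_m$ the span of those in which $m$ free strands enter through the bottom edge \cite[Section 3.2]{DM}. These are free right and left $\nil_m$-modules, with bases the diagrams whose free strands do not cross each other. Concatenation gives products that add the indices $m$. By \cite[Theorem 3.1]{DM}, joining the free strands is an isomorphism of differential algebras
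\begin{equation}\label{eq:strands}
\T(n_1)\odot_\nil\B(n_2):=\bigoplus_m\T(n_1)_m\otimes_{\nil_m}\B(n_2)_m\ \cong\ \A(n_1+n_2),
\end{equation}
where the product on the left is taken factor by factor.

\subsection{Signed matched intervals}
Take an oriented interval $Z$ with marked points $1<\dots<n$. Divide the points into pairs, and declare each pair \emph{twisted} or \emph{untwisted}. Attach to $Z\times[0,1]$, along $Z\times\{1\}$, one band for each pair, with a half twist exactly when the pair is twisted.

\begin{definition}
These data form a \emph{signed matched interval} $\Z$ if the resulting surface has connected boundary.
\end{definition}

Every compact connected surface with one boundary circle arises in this way, and capping off gives every closed connected surface. This is what we mean by a handle decomposition. If $\Z_1$ and $\Z_2$ describe $N_1$ and $N_2$, then the concatenation $\Z_1\cup\Z_2$, with $\Z_2$ on top, describes the closed surface $N_1\cup_{S^1}N_2$.

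The orientation double cover is described by the following diagram $\wt\Z$. Let $\wt Z=Z\sqcup\bar Z$, where $\bar Z$ is a copy of $Z$ with the opposite order, and let $x\mapsto\bar x$ exchange the two copies. An untwisted pair $\{i,j\}$ lifts to $\{i,j\}$ and $\{\bar i,\bar j\}$. A twisted pair lifts to $\{i,\bar j\}$ and $\{\bar i,j\}$. We call the lifted pairs \emph{arcs}, and their elements \emph{ends}.

The \emph{mirror} of a strand from $x$ to $y$ is the strand from $\bar y$ to $\bar x$. Thus the strand diagrams on $\wt Z$, with each strand confined to one of the two intervals, form a basis of $\A(n)\otimes\A(n)^{\mathrm{op}}$. Such a diagram is \emph{admissible} if neither its source nor its target contains both ends of an arc. A \emph{swap} moves a horizontal strand to the other end of its arc. The \emph{class sum} $[c]$ of an admissible diagram $c$ is the sum of all diagrams obtained from $c$ by swaps. Class sums span a differential algebra $\A(\wt\Z)$, which is Zarev's algebra of the arc diagram $\wt\Z$ \cite{Za}.

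\subsection{The module}
The algebra $\A(n)\otimes\A(n)^{\mathrm{op}}$ acts on $\A(n)$ by
\begin{equation}\label{eq:action}
u*(a\otimes b)=b*u*a .
\end{equation}
The \emph{state} of a diagram $u\colon S\to T$ on $Z$ is the subset $T\sqcup\bar S$ of $\wt Z$. A diagram on $\wt Z$ acts on $u$ by zero unless its source is the state of $u$.

Call $u$ \emph{admissible} if its state does not contain both ends of an arc. Suppose that $u$ is admissible, that $\{i,j\}$ is a pair, and that $u$ has a horizontal strand at $i$. Its state contains $i$ and $\bar i$, and hence contains neither $j$ nor $\bar j$, whether or not the pair is twisted. We may therefore \emph{swap} the horizontal strand to $j$, and the result is admissible. Define class sums as before.

\begin{definition}
The \emph{matching module} $\M(\Z)\subset\A(n)$ is the span of the class sums of admissible diagrams.
\end{definition}

\begin{lemma}\label{lem:module}
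$\M(\Z)$ is a differential module over $\A(\wt\Z)$.
\end{lemma}

\begin{proof}
Smoothing preserves the state and produces two moving strands. A strand $l$ violating \eqref{eq:cover} has $l<j\leq\phi(j)<\phi(l)$, so horizontal strands do not affect that condition. Hence the terms of $\del[u]$ in which a given crossing is smoothed either all vanish or form a class sum.

Next consider $[u]*[c]$, and suppose that the state of $u$ is the source of $c$. We determine the other composable pairs of representatives. Moving strands cannot be changed. So a swap of $u$ must be accompanied by swaps of $c$ on both lifts of the same pair, and $c$ admits no other swaps. The pairs at which this is possible are those carrying a horizontal strand of the composite. A strand that is horizontal throughout crosses any other strand at most once, so these swaps do not affect the presence of a double crossing. The state of the composite is the target of $c$, so the composite is admissible. Thus $[u]*[c]$ is zero or a class sum.
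\end{proof}

If no pair is twisted, then $\A(\wt\Z)=\A(\Z)\otimes\A(\Z)^{\mathrm{op}}$, and $\M(\Z)$ is the matching algebra $\A(\Z)$ with its usual bimodule structure.

\section{Slicing the matching module}\label{sec:slice}

Admissibility and class sums make sense for diagrams with free strands: we take into account only the endpoints at marked points, and we count free strands as moving. For a signed matched interval $\Z$ with $n$ points, let
\begin{align*}
\T(\Z)_m&\subset\T(n)_m, & \wt\T(\Z)_{r,l}&\subset\T(n)_r\otimes\T(n)_l,\\
\B(\Z)_m&\subset\B(n)_m, & \wt\B(\Z)_{r,l}&\subset\B(n)_r\otimes\B(n)_l
\end{align*}
be the spans of the class sums. On the left we use the rules for diagrams on $Z$. On the right we use those for diagrams on $\wt Z$; the second factor is mirrored, and its concatenation product is reversed.

The proof of Lemma~\ref{lem:module} shows that these are subcomplexes, that $\wt\T$ and $\wt\B$ are closed under concatenation, and that \eqref{eq:action} gives actions
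\[
\T(\Z)_m\otimes\wt\T(\Z)_{r,l}\to\T(\Z)_{l+m+r},\qquad
\B(\Z)_m\otimes\wt\B(\Z)_{r,l}\to\B(\Z)_{l+m+r}.
\]
The nilCoxeter actions change neither states nor horizontal strands, so they preserve these subspaces. Associativity and local commutation are inherited from $\T(n)$ and $\B(n)$. Here is Theorem~\ref{thm:main}(a) in precise form.

\begin{theorem}\label{thm:slice}
Let $\Z=\Z_1\cup\Z_2$. Joining the free strands gives isomorphisms of complexes
\[
\bigoplus_{r,l}\wt\T(\Z_1)_{r,l}\otimes_{\nil_r\otimes\nil_l}\wt\B(\Z_2)_{r,l}\cong\A(\wt\Z),\qquad
\bigoplus_m\T(\Z_1)_m\otimes_{\nil_m}\B(\Z_2)_m\cong\M(\Z).
\]
They carry the factorwise product and action to the product of $\A(\wt\Z)$ and its action on $\M(\Z)$.
\end{theorem}

\begin{proof}
The class sums whose free strands do not cross are $\nil_m$-bases of $\T(\Z_1)_m$ and $\B(\Z_2)_m$. Hence the tensor product has a basis of elements $[t]\cdot\sigma\otimes[b]$, with $\sigma$ a permutation. Under \eqref{eq:strands}, every diagram $u$ on $Z$ is uniquely of the form $t\cdot\sigma\otimes b$. The state of $u$ is the union of the states of $t$ and $b$, and no arc joins the two parts. So $u$ is admissible exactly when $t$ and $b$ are. The horizontal strands of $u$ are those of $t$ and $b$, so $[t]\cdot\sigma\otimes[b]$ maps to $[u]$. We thus have a bijection of bases.

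The same argument applies on $\wt Z$, using \eqref{eq:strands} on each interval. The maps respect differentials, products and actions because \eqref{eq:strands} is an isomorphism of differential algebras.
\end{proof}

If no pair is twisted, $\T(\Z_1)$ and $\B(\Z_2)$ are the algebra-modules of \cite{DM}. Compatibility with the action then says that the second isomorphism is multiplicative, so we recover \eqref{eq:DM}.

\begin{example}
The M\"obius band has one twisted pair $\{1,2\}$. Here $\T_0$ is spanned by the empty diagram and the sum of the two horizontal strands, $\T_1$ is spanned by the free strands starting at $1$ and at $2$, and $\T_2\cong\nil_2$. The module $\B$ is similar. Hence the matching module of the Klein bottle has dimension $4+4+2$, and its homology has dimension $8$.
\end{example}

\section{Keeping the double crossings}\label{sec:double}

Let $\sym$ be the category whose objects are finite totally ordered sets and whose morphisms are linear combinations of bijections. Define $\del f$ to be the sum of the smoothings of \emph{all} crossings of $f$. Two strands cross in a composite exactly when they cross in one factor but not the other, so the Leibniz rule holds. The derivation $\del^2$ vanishes on order-preserving bijections and on adjacent transpositions, and is therefore zero. The endomorphism algebra of an $m$-element set is $\sym_m=\kk[S_m]$, with $\del\sigma_i=1$. For $m\geq2$ the unit is a boundary in both $\sym_m$ and $\nil_m$, so both are acyclic. (Filtering $\kk[S_m]$ by length gives back the nilCoxeter algebra; compare \cite{MR}.)

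In the same way, drop the double crossing rule and condition \eqref{eq:cover} from the definition of $\A(n)$. The class sums then span a differential algebra $\A^+(\wt\Z)$ and a module $\M^+(\Z)$ over it, by the proof of Lemma~\ref{lem:module}.

\begin{proposition}\label{prop:plus}
The pairs $(\A(\wt\Z),\M(\Z))$ and $(\A^+(\wt\Z),\M^+(\Z))$ admit quasi-isomorphisms to a common pair.
\end{proposition}

\begin{proof}
We use the quotient introduced for matching algebras in \cite[Section 4]{LOTbi}. The \emph{multiplicity} of a diagram on the segment between two consecutive marked points is the number of strands that traverse it. Multiplicities are preserved by swaps and smoothings, and they add under products. In each pair, divide by the span of the class sums having some multiplicity at least two.

The two quotients coincide. Indeed, two strands that cross twice traverse a common segment, and so do the strands $i$ and $l$ when \eqref{eq:cover} fails.

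It remains to show that the four kernels are acyclic. Fix all the multiplicities, and a segment of multiplicity $m\geq2$. Call the $m$ strands traversing it \emph{long}. A class sum is determined by the bijection between the starting and ending points of the long strands, together with the remaining data, which we call its \emph{type}. Let $h$ be the number of horizontal strands. Let $\ell$ be the number of crossings between moving strands that are not both long. A strand that is not long lies entirely below or above the segment, so $h$ and $\ell$ depend only on the type.

Smoothing a crossing of two long strands preserves the type. Smoothing a crossing with a horizontal strand lowers $h$. Any other smoothing preserves $h$ and lowers $\ell$. To see this, note that its effect on the type does not depend on the bijection, which we may take to be order-preserving. Then $\ell$ counts all crossings of moving strands, and every smoothing lowers that number.

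Filter lexicographically by $(h,\ell)$. If two strands are long, a third strand violating \eqref{eq:cover} for them is long as well. So the associated graded complex is a direct sum of copies of $\nil_m$ or $\sym_m$, and is acyclic.
\end{proof}

\section{Arcslides}\label{sec:slides}

A \emph{twisted complex} over a differential category is a finite sum of objects with an endomorphism $\theta$, strictly triangular for some ordering, such that $\del\theta=\theta^2$. Morphisms of twisted complexes have the differential $\del f+[\theta,f]$. A module evaluated on a twisted complex has the differential $\del u+u\theta$.

We use two standard facts \cite{Ke}. Quasi-isomorphisms induce equivalences of derived categories. If a family of twisted complexes generates all objects under cones, then evaluating modules on the family is an equivalence onto the derived category of its endomorphism category. (These apply in the ungraded setting, by working over $\kk[z^{\pm1}]$ with $z$ of degree one.)

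\subsection{Parallel copies}
We first enlarge $\A^+(\wt\Z)$ by allowing several strands on each arc. The enlarged category is built from tensor powers of its one-strand part.

Let $I$ be a finite ordered set. For $J\subset I$, let $I_J$ be $I$ reordered so that the block $J$ precedes the block $I\setminus J$. On $\bigoplus_JI_J$ define
\[
\eta_I=\sum_J\ \sum_{a<b,\ a\notin J,\ b\in J}\bigl((a\,b)\colon I_J\to I_{(J\setminus b)\cup a}\bigr),\qquad
\wh\pi=\sum_J\bigl(\pi\colon I_J\to I_{\pi(J)}\bigr),
\]
where $\pi$ is a permutation of $I$.

\begin{lemma}\label{lem:shuffle}
In $\sym$ we have $\del\eta_I=\eta_I^2$ and $\del\wh\pi+[\eta_I,\wh\pi]=\wh{\del\pi}$.
\end{lemma}

\begin{proof}
Let $w\colon\bigoplus I_J\to I$ be the identity map of the underlying set on each summand. Its crossings are the pairs in the definition of $\eta_I$, so $\del w=\eta_Iw$. Also $\wh\pi w=w\pi$. Differentiating these two equations gives the desired identities, multiplied on the right by $w$. All their terms preserve blocks, and every bijection $I_J\to I$ factors uniquely as a block-preserving bijection followed by $w$. So we may cancel $w$.
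\end{proof}

These maps have crossings only within blocks. The identities therefore still hold when the two blocks are placed as separate clusters in $\wt Z$, each in either direction.

Let $\C$ be the differential category whose objects are finite subsets of $\wt Z$, and whose morphisms are spanned by the bijections preserving each of the two intervals, with $\del$ as in $\sym$. Formula \eqref{eq:action} defines a $\C$-module $\Delta$, whose value on $T\sqcup\bar S$ is $\sym(S,T)$.

A \emph{configuration} $X$ consists of finitely many parallel copies of each arc. If an arc has ends $p,p'$, its copies have ends $p_1<\dots<p_r$ near $p$ and $p'_r<\dots<p'_1$ near $p'$. Relative to a pair of copies $a<b$, we call $p'_a,p_b$ the \emph{upper} ends and $p_a,p'_b$ the \emph{lower} ends. A \emph{section} of $X$ is a choice of one end of each copy.

Let $\wh X$ be the sum of all sections, regarded as objects of $\C$. Let $\eta$ be the sum, over all pairs of parallel copies and all sections containing both upper ends, of the bijection
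\[
p_b\mapsto p_a,\qquad p'_a\mapsto p'_b
\]
fixing the other points. This is a sum of commuting operators $\eta_I$, one for each arc, so $(\wh X,\eta)$ is a twisted complex. The mirror reverses both morphisms and orders, so it preserves the definition of $\eta$.

For arcs $\alpha,\beta$, let $B(\alpha,\beta)$ be spanned by the chords $[x,y]$, where $x\in\alpha$ and $y\in\beta$ lie in the same interval and $x<y$, and by the identity $1_\alpha=[p,p]+[p',p']$ if $\alpha=\beta=\{p,p'\}$. Composing the symbols $[x,y]$ as matrix units makes $B$ a category. The mirror identifies $B(\bar\alpha,\beta)$ with $B(\bar\beta,\alpha)$. Using the same notation for copies of arcs, set
\begin{equation}\label{eq:wreath}
\W(X,Y)=\bigoplus_{\phi\colon X\to Y}\ \bigotimes_{a\in X}B(a,\phi(a)),\qquad
\PP(X)=\bigoplus_{\Pi}\ \bigotimes_{\{a,b\}\in\Pi}B(\bar a,b).
\end{equation}
Here $\phi$ runs over bijections of the sets of copies, and $\Pi$ over partitions of the copies into pairs.

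A tensor product of matrix units selects an end of each copy and says how the selected ends are joined. In this way $\W$ is a subcategory of the category with morphism spaces $\C(\wh X,\wh Y)$, and $\PP(X)\subset\Delta(\wh X)$ is a $\W$-submodule. In the second inclusion, a strand on $\bar Z$ is replaced by its mirror.

\begin{lemma}\label{lem:wreath}
$\W$ and $\PP$ are closed under the differential. There is an equivalence between the derived categories of $\W$ and $\A^+(\wt\Z)$ which carries $\PP$ to $\M^+(\Z)$.
\end{lemma}

\begin{proof}
The category $\W$ is generated by bijections between parallel copies, together with the following morphisms $\rho$. For consecutive marked points $x<y$, the morphism $\rho$ moves the highest copy at $x$ along $[x,y]$ to become the lowest copy at $y$, and keeps the other copies in order.

Lemma~\ref{lem:shuffle} handles the bijections. We claim that $\rho$ is closed. It has no crossings, and it commutes with the terms of $\eta$ that do not involve the moving copy. Relative to any parallel copy, the moving copy departs from an upper end and arrives at a lower end. Since $\eta$ also goes from upper ends to lower ends, the remaining terms of $\eta\rho$ and $\rho\eta$ vanish.

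If $X$ is its own mirror image, let $e_X\in\PP(X)$ pair each copy with its mirror, using identity labels. These elements generate $\PP$, so it suffices to show that they are closed. They have no crossings. In $e_X\eta$, a pair $a,b$ of parallel copies contributes the diagrams in which $a,b,\bar a,\bar b$ are all at lower ends, $a$ is joined to $\bar b$, and $b$ is joined to $\bar a$. The pair $\bar a,\bar b$ contributes the same diagrams. Hence $e_X\eta=0$.

If $X$ contains two parallel copies, its identity is the boundary of an adjacent transposition, so $X$ is contractible. The remaining configurations therefore generate. On these $\eta=0$, and the tensor products of basis elements in \eqref{eq:wreath} are exactly the class sums spanning $\A^+(\wt\Z)$ and $\M^+(\Z)$.
\end{proof}

\subsection{Sliding one strand}
An \emph{arcslide} moves a foot of one band along another band that has a foot adjacent to it in $Z$. Let $\Z'$ be obtained from $\Z$ by an arcslide, and let $B',\W',\PP'$ be the objects associated to $\Z'$.

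In the double cover the slide takes the following form. There are arcs $\alpha=\{p,p'\}$ and $\beta=\{q,q'\}$, with $p$ immediately below $q$. The arc $\alpha$ is replaced by $\gamma=\{p',q''\}$, where $q''$ is a new point just above $q'$. At the same time $\bar\alpha$ is replaced by $\bar\gamma$. The four arcs $\alpha,\beta,\bar\alpha,\bar\beta$ are distinct.

As in Auroux's work \cite{Au}, we represent the new arcs by cones:
\[
K_\gamma=\bigl(\alpha\xrightarrow{[p,q]}\beta\bigr),\qquad
K_{\bar\gamma}=\bigl(\bar\beta\xrightarrow{[\bar q,\bar p]}\bar\alpha\bigr).
\]
Set $K_\epsilon=\epsilon$ for the other arcs $\epsilon$ of $\wt\Z'$. We write $\delta$ for the differentials of these complexes and of the morphism spaces between them.

Call the ends $p,q$ of $K_\gamma$ and $\bar p,\bar q$ of $K_{\bar\gamma}$ \emph{inner}, and all other ends of the $K_\epsilon$ \emph{outer}. The outer ends are the marked points of $\wt\Z'$, once we rename the end $q'$ of $K_\gamma$ as $q''$, and likewise for its mirror. Put $\deg p=-1$ and $\deg\bar p=1$, give the other marked points degree zero, and set $\deg[x,y]=\deg y-\deg x$. This grading is invariant under the mirror, and $\delta$ has degree one.

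\begin{lemma}\label{lem:one}
The cohomology of $B(K_\epsilon,K_{\epsilon'})$ lies in degree zero. Taking the matrix entries between outer ends identifies it with $B'(\epsilon,\epsilon')$.
\end{lemma}

\begin{proof}
Up to mirror images, the nonzero values of $\delta$ on basis elements are
\begin{align*}
[x,p]&\mapsto[x,q] &&\text{for $x<p$, with target $K_\gamma$,}\\
[q,y]&\mapsto[p,y] &&\text{for $y>q$, with source $K_\gamma$,}\\
1_\beta&\mapsto[p,q] &&\text{in $B(K_\gamma,K_\beta)$,}\\
1_\alpha,\ 1_\beta&\mapsto[p,q] &&\text{in $B(K_\gamma,K_\gamma)$.}
\end{align*}
So the cohomology has a basis consisting of the chords between outer ends, the identities of the $K_\epsilon$, and the inclusion $\beta\to K_\gamma$ with its mirror. All have degree zero. The outer part of the inclusion is $[q',q'']$, and the outer parts of all these elements form the standard basis of $B'$.
\end{proof}

\subsection{Sliding many strands}
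Let $X$ be a configuration for $\wt\Z'$. Number the copies of $\gamma$ from $1$ to $r$, in increasing order near $q''$, and denote the ends of copy $a$ by $p'_a$ and $q'_a$. Choose points
\[
p_1<\dots<p_r<q_r<\dots<q_1
\]
near $p$ and $q$, below the ends at $q$ of the copies of $\beta$ in $X$. Then copy $a$ has an \emph{$\alpha$-part} $\{p_a,p'_a\}$ and a \emph{$\beta$-part} $\{q_a,q'_a\}$. For the copies of $\bar\gamma$ we use the mirror image of this construction, and of each definition below.

Choosing one part of each copy gives a configuration for $\wt\Z$. Let $K(X)$ be the sum of these configurations. It has two endomorphisms in $\W$:
\begin{itemize}
\item $\delta=\sum\delta_a$, where $\delta_a$ applies the differential of the cone to copy $a$;
\item $\omega=\sum_{a<b}\omega_{ab}$, where $\omega_{ab}$ sends the $\alpha$-part of $a$ and the $\beta$-part of $b$ to the $\alpha$-part of $b$ and the $\beta$-part of $a$, with identity labels.
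\end{itemize}
Each term fixes the copies not mentioned. Passing to sections, we obtain a sum $\wh{K(X)}$ of objects of $\C$, with endomorphisms $\delta$ and $\theta=\eta+\omega$. The sections that use only outer ends form the \emph{outer summand}, which is $\wh X$. The others form the \emph{inner summand}. We use the subscripts $o$ and $i$ for the corresponding matrix blocks.

\begin{lemma}\label{lem:many}
We have $\del\theta=\theta^2$, $\delta^2=0$ and $\del\delta=[\theta,\delta]$. The block $\theta_{oo}$ is the operator $\eta$ of $\wh X$.
\end{lemma}

\begin{proof}
The terms for $\gamma$ and $\bar\gamma$ involve disjoint sets of copies, so by symmetry we need only consider $\gamma$. By the second identity of Lemma~\ref{lem:shuffle}, bijections between parallel copies have the same differential in $\W$ as in $\sym$. The operator $\omega$ is $\eta_I$, with $J$ the set of copies whose $\beta$-part is chosen. The first identity now gives $\del\omega+[\eta,\omega]=\omega^2$, that is, $\del\theta=\theta^2$. The $\delta_a$ commute and square to zero, so $\delta^2=0$.

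Write $\theta$ as a sum over pairs of copies. The term of a pair commutes with $\delta_a$ unless the pair contains $a$. If the pair consists of $a$ and a copy of $\beta$ in $X$, the term takes $a$ from $q'_a$ to $q_a$. Since $\delta_a$ takes $a$ from $p_a$ to $q_a$, both products vanish.

Now let $a<b$ be copies of $\gamma$, and order the four kinds of ends by
\[
p'\prec p\prec q\prec q'.
\]
On a section containing $x_a$ and $y_b$, the term $\theta_{ab}$ is the exchange of labels $x_a\mapsto x_b$, $y_b\mapsto y_a$ if $x\prec y$, and is zero otherwise. Indeed, $\eta$ accounts for $(x,y)=(p',p)$ and $(q,q')$, and $\omega$ for the other four cases.

The exchange of labels commutes with $\delta_a+\delta_b$. So $[\theta_{ab},\delta]$ consists of the moves that change the truth of $x\prec y$, followed by the exchange. These moves are $(p,p)\to(p,q)$ and $(p,q)\to(q,q)$, and they give the bijections
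\[
(p_a\mapsto p_b,\ p_b\mapsto q_a)\qquad\text{and}\qquad(p_a\mapsto q_b,\ q_b\mapsto q_a).
\]
On the other hand, the strand $p_a\mapsto q_a$ of $\delta_a$ can only cross stationary strands at $p_b$ or $q_b$ with $b>a$. Smoothing these crossings gives the same two bijections. Hence $\del\delta=[\theta,\delta]$.

Finally, among the terms of $\theta$ involving a copy of $\gamma$, only those with $(x,y)=(p',q')$ go from outer sections to outer sections. These are the terms of $\eta$ for the arc $\gamma$.
\end{proof}

\begin{proposition}\label{prop:slide}
There is an equivalence between the derived categories of $\A(\wt\Z)$ and $\A(\wt\Z')$ which carries $\M(\Z)$ to $\M(\Z')$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:plus} and Lemma~\ref{lem:wreath}, it suffices to compare $(\W,\PP)$ with $(\W',\PP')$.

Lemma~\ref{lem:many} shows that $(K(X),\omega+\delta)$ is a twisted complex over $\W$. It is triangular because $\delta$ raises the number of $\beta$-parts and $\bar\alpha$-parts, while $\omega$ preserves this number and is itself triangular. Every configuration for $\wt\Z$ occurs in some $K(X)$ as the summand using only $\alpha$-parts and $\bar\alpha$-parts. The other summands have fewer copies of $\alpha$ and $\bar\alpha$, so by induction the $K(X)$ generate. We may therefore replace $(\W,\PP)$ by the pair
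\[
\E(X,Y)=\W(K(X),K(Y)),\qquad \Q(X)=\PP(K(X)).
\]

These spaces are finite-dimensional and graded. Their differential is the sum of two commuting differentials. The first, $d$, is $\del$ twisted by $\theta$. It has degree zero, as one sees on the generators used in Lemma~\ref{lem:wreath}. The second is induced by $\delta$ and has degree one. With respect to $\delta$,
\[
\E(X,Y)=\bigoplus_\phi\bigotimes_aB(K_a,K_{\phi(a)}),\qquad
\Q(X)=\bigoplus_\Pi\bigotimes_{\{a,b\}\in\Pi}B(K_{\bar a},K_b)
\]
are sums of tensor products of complexes. By Lemma~\ref{lem:one} and the K\"unneth formula, their $\delta$-cohomology lies in degree zero, and taking outer blocks identifies it with $\W'(X,Y)$ and $\PP'(X)$.

We check that this identification respects products, actions and $d$. The operator $\delta$ has only an $ii$ block. On the inner summand it is a sum of cubes of isomorphisms, so $1=\delta h+h\delta$ there for some $h$. Consequently, a product $fg$ through the inner summand vanishes whenever $f\delta=0$ and $\delta g=0$. A $\delta$-cycle $f$ of $\E$ satisfies $f_{oi}\delta=0$ and $\delta f_{io}=0$. The operator $\theta$ satisfies the same equations, since $[\theta,\delta]=\del\delta$ has only an $ii$ block. A $\delta$-cycle $u$ of $\Q$ satisfies $u_i\delta=0$. Hence for $\delta$-cycles $f,g,u$,
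\begin{align*}
(fg)_{oo}&=f_{oo}g_{oo}, & (df)_{oo}&=\del f_{oo}+[\theta_{oo},f_{oo}],\\
(uf)_o&=u_of_{oo}, & (du)_o&=\del u_o+u_o\theta_{oo}.
\end{align*}
By Lemma~\ref{lem:many}, the right-hand sides are the operations of $\W'$ and $\PP'$.

Let $\E^{\leq0}$ and $\Q^{\leq0}$ be spanned by the elements of negative degree and the $\delta$-cycles of degree zero. We obtain maps of pairs
\[
(\E,\Q)\longleftarrow(\E^{\leq0},\Q^{\leq0})\longrightarrow(\W',\PP')
\]
which are quasi-isomorphisms for $\delta$. They are also quasi-isomorphisms for $d+\delta$. Indeed, each cone is bounded and $\delta$-acyclic, so its truncations form a finite filtration whose quotients are cones of isomorphisms.
\end{proof}

\subsection{Independence of the handle decomposition}
The next lemma is the usual classification of surfaces. We include the proof to show that no foot has to cross the endpoints of $Z$.

\begin{lemma}\label{lem:normal}
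Signed matched intervals describing homeomorphic surfaces are related by arcslides.
\end{lemma}

\begin{proof}
A \emph{block} is either one twisted band or two interlaced untwisted bands. Every nonempty $\Z$ contains a block, since otherwise an innermost band would cut off a second boundary circle. Surgery on $Z$ along a block gives a single interval. Push the other feet along this interval to its initial point, one at a time and in order. This is a sequence of arcslides, and it splits $\Z$ as a smaller signed matched interval followed by the block.

In the orientable case, induction gives a concatenation of torus blocks. In the non-orientable case we claim that we can reach a concatenation of twisted bands. Split off a twisted band $a$. If the remainder is empty or non-orientable, we proceed by induction. Otherwise, slide the last foot of the remainder, belonging to a band $b$, over $a$. The new band is twisted and has mod $2$ homology class $a+b$. Split it off instead. If $c$ is a class in the old remainder with $b\cdot c=1$, then $a+c$ is orthogonal to $a+b$ and has square $1$. So the new remainder is non-orientable, and induction applies.

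In both cases the Euler characteristic determines the number of blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:slice}. For (b), let $\Z,\Z_1,\Z_2$ be the three decompositions. Lemma~\ref{lem:normal} connects $\Z$ to $\Z_1\cup\Z_2$ by arcslides. Apply Proposition~\ref{prop:slide} to each of them, and then apply (a).
\end{proof}

\subsection{The obstruction to an algebra structure}
Let $N$ be the boundary connected sum of a one-holed torus $F$ and a non-orientable surface $N_2$. Suppose that \eqref{eq:DM} extended to give an algebra $\T(F)\odot_\nil\B(N_2)$. Suppose also that $\B(N_2)$ has an empty state, as it does for oriented surfaces: a closed idempotent $e\in\B(N_2)_0$ with $e*\B(N_2)*e=\kk e$. Truncating by $1\odot e$ gives $\A(F)$. So the derived category of the glued algebra would contain that of $\A(F)$ as a full subcategory.

For a non-separating simple closed curve $c\subset F$, let $S_c$ be the $\A(F)$-module of the solid torus with meridian $c$. Naturality would require homeomorphisms of $N$ to act on these objects as they act on curves.

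\begin{proposition}\label{prop:nogo}
There is a homeomorphism $y$ of $N$, fixing $\del N$ and preserving a copy of $F$ pushed into the interior, with the following property. If a triangulated category contains the derived category of $\A(F)$ as a full triangulated subcategory, then it has no exact autoequivalence taking $S_c$ to $S_{y(c)}$ for all $c$.
\end{proposition}

\begin{proof}
Remove the interior copy of $F$ and drag the resulting hole once around a one-sided loop. The hole returns with its orientation reversed. Extend this homeomorphism over $F$ by the reflection $a\mapsto a$, $b\mapsto-b$, where $a,b$ is the standard basis of $H_1(F)$. This defines $y$.

The space $\operatorname{Hom}(S_c,S_{c'})$ is $\wh{HF}$ of the union of the two solid tori \cite{LOTmor}, so it has dimension $|c\cdot c'|$ when the slopes differ. By the surgery exact triangle \cite[Section 11.2]{LOT}, one of $S_{a+b}$ and $S_{a-b}$ is the cone of a morphism between $S_a$ and $S_b$. This morphism lies in a one-dimensional space, so an autoequivalence fixing $S_a$ and $S_b$ fixes its cone. But $y$ exchanges $a+b$ and $a-b$. The corresponding objects are not isomorphic, because their morphism spaces from $S_{2a+b}$ have dimensions $1$ and $3$.
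\end{proof}

\section{Double points on grid diagrams}\label{sec:grid}

For a toroidal grid diagram of size $n$, the double-point enhanced complex is freely generated over $\kk[U_1,\dots,U_n,v]$ by the grid states, with
\[
\del_v\x=\sum_{\y}\ \sum_{r}v^{\#(\x\cap\operatorname{int}r)}\,U(r)\,\y .
\]
Here $r$ runs over all rectangles from $\x$ to $\y$ containing no $X$ marking, and $U(r)$ records the $O$ markings in $r$. The complex $GC^-[v]$ has the differential $\del_0$. We regard a planar diagram as a toroidal one whose last row and column are filled with $X$ markings. In both cases we may assume that the top right square contains an $X$.

Let $P^k$ be the space of formal sums of positive domains of Maslov index $k$ between grid states, with multiplicity zero on the top right square. Concatenation makes $P=\prod_{k\geq0}P^k$ an algebra. Let $R_1\in P^1$ be the sum of the empty rectangles. Manolescu and Sarkar \cite[Section 3]{MS} consider the complex generated over $\mathbb Z$ by these domains, whose differential removes an empty rectangle from the beginning or the end. They prove that its homology is $\mathbb Z$, in degree zero. Dualizing over $\kk$ gives
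\begin{equation}\label{eq:MS}
H^k\bigl(P^\bullet,[R_1,-]\bigr)=0\qquad\text{for }k>0 .
\end{equation}

The $2n-2$ rows and columns missing the top right square give central elements $z_1,\dots,z_{2n-2}\in P^2$. Consider the rectangles in the universal cover, up to translation, which miss all lifts of that square, and whose lower left and upper right corners lift two distinct points of a grid state. (Such long rectangles also appear in \cite{RWW,Th}.) Each projects to a positive domain of odd index. An embedded rectangle with $s$ interior points has index $1+2s$, and a rectangle with a side longer than $n$ has index greater than one. Their sum is thus an element $R=R_1+R_3+\cdots$ of $P$.

The following computation is of the kind underlying the associative Yang--Baxter equation \cite{Po}.

\begin{lemma}\label{lem:curv}
$R^2$ is a power series in the $z_j$, with no constant term and with linear term $\sum z_j$.
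\end{lemma}

\begin{proof}
Two rectangles moving disjoint pairs of points can be applied in either order, so these terms cancel. Two rectangles moving three points in all can be lifted so as to share a corner, uniquely up to translation. For each lifted triple of points the terms cancel, because $\del^2=0$ in $\sym_3$ and a planar domain is determined by its endpoints.

It remains to consider two rectangles moving the same two points. Cut the torus along its last row and column. Let $r$ be the planar rectangle spanned by the two points, and let $h$ and $u$ be the horizontal and vertical annuli through $r$. Write sums of domains multiplicatively, and put $H=h+h^2+\cdots$ and $V=u+u^2+\cdots$. In one direction the rectangles sum to $r(1+H+V)$, and in the other to $r^{-1}(H+V)$. The product is
\[
(H+H^2)+(V+V^2)=(h+h^3+\cdots)+(u+u^3+\cdots).
\]
As we sum over the pairs of points of any grid state, each pair of horizontal circles and each pair of vertical circles occurs once. The total is independent of the state and has the stated form.
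\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By Lemma~\ref{lem:curv}, $R_1^2=\sum z_j$ and $R^2=\sum\lambda_jz_j$, for power series $\lambda_j$ in the $z$'s with constant term one. Let $m_j(D)$ be the multiplicity of a domain $D$ on the square where $z_j$ meets the last row or column. The rule $D\mapsto D\prod\lambda_j^{m_j(D)}$ is an algebra endomorphism of $P$ taking $z_j$ to $\lambda_jz_j$. Let $R'$ be the image of $R_1$. Then $R'$ has odd index, its index one part is $R_1$, and $(R')^2=R^2$.

Suppose that a conjugate $R''$ of $R'$, of odd index, agrees with $R$ below index $k\geq3$. Their squares are the same central element, so the index $k$ part of $R+R''$ commutes with $R_1$. By \eqref{eq:MS} it equals $[R_1,f]$ for some $f\in P^{k-1}$, and conjugating $R''$ by $1+f$ removes it. Passing to the limit, we find an invertible element $g=1+g_2+g_4+\cdots$ with $gR'=Rg$.

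Let a domain $D$ of index $k$ from $\x$ to $\y$ act by $\x\mapsto t^kU(D)\,\y$ if it misses the $X$ markings, and by zero otherwise. Only finitely many positive domains miss the markings. Indeed, two domains from $\x$ to $\y$ differ by a combination of rows and columns. If this combination vanishes on $n$ squares, one in each row and column, then its area is zero. So the domains in question all have the same area, and the action extends to $P$.

Every row and column contains an $X$, so the $z_j$ and the long rectangles act by zero. With $v=t^2$, the element $R$ acts as $t\del_v$ and $R'$ acts as $t\del_0$. The elements $g$ and $g^{-1}$ have even index, so their actions are defined over $\kk[U_1,\dots,U_n,v]$. They are the required isomorphisms.
\end{proof}

\end{document}
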